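\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RV}{\mathcal{R}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Return- and hitting-time distributions: exact conditions]{Return- and hitting-time distributions in infinite measure: exact conditions and all limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A40, 37A50, 60F05.}
\keywords{infinite invariant measure, rare events, return-time statistics, hitting-time statistics, regular variation}

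\begin{abstract}
Rechberger and Zweim\"uller proved that, inside a uniform set with regularly varying return sequence, return times of small sets converge in law iff hitting times do. We determine the exact scope of this principle. For an arbitrary conservative ergodic map with infinite invariant measure, an arbitrary reference set $Y$ and an arbitrary scaling function, the equivalence holds on every bounded time interval if and only if the scaling function varies regularly and $Y$ is \emph{weakly uniform} for a multiple of it. This condition is strictly weaker than uniformity and allows for invertible maps. We also find all limit laws: in every such system, and for every index $\alpha\in[0,1]$, each pair of laws solving the Rechberger--Zweim\"uller equation occurs. The equivalence extends to processes of consecutive return times, including $\alpha=0$. The proofs rest on a relation between return and hitting times which needs no regular variation. An example shows that the characterization becomes false if the restriction to bounded time intervals is dropped.
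\end{abstract}

\maketitle

\section{Introduction}

For ergodic probability preserving maps, two basic questions about rare events have complete answers. Return times have a limit law exactly when hitting times have one \cite{HLV}, and the laws which can occur in an aperiodic system are known \cite{La,KL}. For infinite measures, Rechberger and Zweim\"uller \cite{RZ} proved a version of the first statement under two additional hypotheses. Here we replace those hypotheses by necessary and sufficient ones, and answer the second question.

\head{General setup.} In the whole paper, $T$ is a conservative ergodic measure preserving map, invertible or not, of a $\sigma$-finite space $(X,\mathcal A,\mu)$ with $\mu(X)=\infty$, and $Y$ is a set with $0<\mu(Y)<\infty$. Sets and functions are measurable, and null sets are ignored. We write $\ph_E(x):=\inf\{l\ge1:T^lx\in E\}$, $T_Ex:=T^{\ph_E(x)}x$, and $\mu_E:=\mu(E\cap\cdot)/\mu(E)$. If $0<\mu(E)<\infty$, then $T_E$ preserves $\mu_E$, and Kac's formula holds in the form
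\begin{equation}\label{kac}
\mu(D)=\int_E\sum_{0\le l<\ph_E}1_D\circ T^l\,d\mu\quad\text{for }D\in\mathcal A
\end{equation}
(see \S1.5 of \cite{A}). In particular, $\ph_E$ is unbounded on $E$, and so $\mu$ has no atoms.

A \emph{scaling function} is a homeomorphism $a$ of $[0,\infty)$. Its inverse is denoted by $b$, and we put $a(t):=0$ for $t<0$. By $a\in\RV_\alpha$ we mean that $a(ct)/a(t)\to c^\alpha$ as $t\to\infty$, for each $c>0$. Let $\wh T$ be the transfer operator. The set $Y$ is \emph{uniform} if there are a probability density $u$ and a scaling function $a_T$, the \emph{return sequence}, such that $\sum_{l=0}^{n-1}\wh T^lu\sim a_T(n)$ uniformly on $Y$. Uniform sets exist iff $T$ is pointwise dual ergodic (\S3.7 of \cite{A}).

\head{Return and hitting laws.} A \emph{rare sequence} consists of sets $E_k\subseteq Y$ with $0<\mu(E_k)\to0$. Given a scaling function $a$, let
\[
R_E:=\mu(E)\,a(\ph_E).
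\]
The \emph{return law} of $E$ is the law of $R_E$ under $\mu_E$, and its \emph{hitting law} is the law of $R_E$ under $\mu_Y$. Laws live on the compact space $[0,\infty]$, with weak convergence. We identify them with their distribution functions, that is, with the elements of the set $\mathcal F$ of non-decreasing right-continuous maps $[0,\infty)\to[0,1]$.

Say that $(Y,a)$ has the \emph{equivalence property} if, for every rare sequence, the return laws converge iff the hitting laws converge. It has the \emph{local equivalence property} if, for each $t_0\in(0,\infty)$, the same is true with $R_E\wedge t_0$ in place of $R_E$. The local property implies the global one.

\head{The theorems of \cite{RZ} and \cite{BT}.} For $t\ge0$ and $r\in[0,\infty]$ set
\[
K_\alpha(t,r):=t-\big(t^{1/\alpha}-r^{1/\alpha}\big)_+^\alpha\quad(0<\alpha\le1),\qquad K_0(t,r):=t\,1_{\{r>t\}},
\]
and let $K_\alpha\rho(t):=\int K_\alpha(t,r)\,\rho(dr)$ for finite measures $\rho$ on $[0,\infty]$. Theorem 4.3 of \cite{RZ}, the central result of that paper, can be put as follows.

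\head{Theorem RZ.} \emph{If $Y$ is uniform and $a_T\in\RV_\alpha$, $\alpha\in[0,1]$, then $(Y,a_T)$ has the equivalence property, and the return limit $\wt G$ and the hitting limit $G$ satisfy}
\begin{equation}\label{RZ}
G=K_\alpha\wt G .
\end{equation}

This conclusion contains the local equivalence property, see Lemma \ref{L_abel}. Under the same hypotheses, and for $\alpha>0$, Bansard-Tresse (Theorems 2.1 and 2.2 of \cite{BT}) extended the result to the process of all successive visits. The finite measure version of that extension is in \cite{Z2}.

\head{Outline of results.} Section \ref{S_wu} introduces weakly uniform sets. Inside them, hitting laws can be computed from return laws without regular variation (Theorem \ref{T_rel}).

Our main result is Theorem \ref{T_main}. With no assumption on $T$, $Y$ or $a$, it states that the local equivalence property holds iff $a$ varies regularly and $Y$ is weakly uniform for a multiple of $a$. Within weakly uniform sets, one direction of the global property already forces regular variation (Theorem \ref{T_rv}). Thus the equivalence in Theorem RZ fails for \emph{every} uniform set whose return sequence is not regularly varying.

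Theorem \ref{T_real} shows that \eqref{RZ} is the only restriction on the limit laws. Theorem \ref{T_proc} gives the process version for weakly uniform sets and all $\alpha\in[0,1]$. In Section \ref{S_ex} we show that invertible maps can have the local equivalence property, but only with $\alpha=1$, and that the word ``local'' cannot be deleted from Theorem \ref{T_main}. We do not classify the limit \emph{processes}.

\head{Origin of the methods.} Decomposing according to the last visit is the method of \cite{DE,PSZ,RZ}, and a version for several visits is used in \cite{BT}. Changing the initial measure by means of asymptotic invariance follows \cite{Z1}. Theorem \ref{T_rv} is in the tradition of the converse parts of the Darling--Kac and Dynkin--Lamperti theorems (Chapter 8 of \cite{BGT}). Sets with prescribed laws were built inside towers in \cite{La,KL}. Our construction is different, and was suggested by the Skorokhod embedding problem: for $0<\alpha<1$, monotonicity of $K_\alpha\wt G$ corresponds to Rost's condition \cite{Ro} for the stable subordinator. No embedding theorem is used.

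\section{Weakly uniform sets}\label{S_wu}

Time parameters such as $n$ range over the reals. Call $E$ \emph{$n$-separated} if $\ph_E>n$ on $E$. We say that $Y$ is \emph{weakly uniform for} the scaling function $a$ if
\begin{equation}\label{WU}
\sup\big\{\,|\mu_Y(\ph_E\le n)-a(n)\mu(E)|:E\subseteq Y\text{ is $n$-separated}\,\big\}\longrightarrow0
\end{equation}
as $n\to\infty$. This condition only concerns sets with no returns up to time $n$.

\begin{proposition}[\textbf{Uniform sets are weakly uniform}]\label{P_unif}
Every uniform set is weakly uniform for $a_T$.
\end{proposition}

The converse is false, see Section \ref{S_ex}. Nevertheless, \eqref{WU} controls all small subsets of $Y$, together with the position at which they are entered.

\begin{theorem}[\textbf{Hitting versus returning without regular variation}]\label{T_rel}
Let $Y$ be weakly uniform for $a$, and let $L<\infty$. Then, as $n\to\infty$,
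\begin{equation}\label{rel}
\int_{\{\ph_E\le n\}}f\circ T_E\,d\mu_Y=\int_E\big[a(n)-a(n-\ph_E)\big]\,f\circ T_E\,d\mu+o(1),
\end{equation}
uniformly in $f:Y\to[0,1]$ and in $E\subseteq Y$ with $0<a(n)\mu(E)\le L$.
\end{theorem}

Here is a consequence for linear normalizations. For non-decreasing $F$ write $\mathcal LF(s):=s\int_0^\infty e^{-st}F(t)\,dt$, $s>0$.

\begin{corollary}[\textbf{Limits along sequences of scales}]\label{C_lin}
Let $Y$ be weakly uniform for $a$, let $(E_k)$ be a rare sequence, and let $n_k\to\infty$. Assume that $\mu(E_k)a(n_kt)\to A(t)$ at the continuity points of some non-decreasing $A:(0,\infty)\to[0,\infty)$, $A\not\equiv0$. Then $\ph_{E_k}/n_k$ has a limit law $\wt F$ under $\mu_{E_k}$ iff it has a limit law $F$ under $\mu_Y$. In this case
\begin{equation}\label{lap}
\mathcal LF=\mathcal LA\cdot(1-\mathcal L\wt F).
\end{equation}
\end{corollary}

\section{Proofs for Section \ref{S_wu}}

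Replacing $(\mu,a)$ by $(\mu/\mu(Y),\mu(Y)a)$, we assume in all proofs that $\mu(Y)=1$. Put
\[
h_n(E):=\mu_Y(\ph_E\le n),\qquad U_n:=\sum_{1\le l\le n}\wh T^l1_Y ,
\]
so that $U_n=0$ for $n<1$. The set function $h_n$ is monotone and subadditive. Moreover, $h_n(E)\le\int_EU_n\,d\mu$, with equality if $E$ is $n$-separated.

\head{Constructing sets from the future.} The following device lets the proportion of points put into $E$ depend on the time they need to reach $E$ itself.

\begin{lemma}[\textbf{Selection at prescribed rates}]\label{L_sel}
Let $M\subseteq B\subseteq Y$ with $\mu(M)>0$, let $p:\mathbb N\to[0,1]$, and set $\Lambda_j:=(B\setminus M)\cap\{\ph_M=j\}$. There is a set $E$ with $M\subseteq E\subseteq B$ and
\[
\mu(E\cap\Lambda_j\cap\{\ph_E=r\})=p(r)\,\mu(\Lambda_j\cap\{\ph_E=r\})\quad\text{for all }j,r\ge1.
\]
\end{lemma}

\begin{proof}
For $x\in\Lambda_j$ we have $T^jx\in M$, and $T^lx\in\Lambda_{j-l}\cup B^c$ for $1\le l<j$. So whenever $M\subseteq E\subseteq B$, the function $\ph_E$ on $\Lambda_j$ is determined by the sets $E\cap\Lambda_i$, $i<j$. Define $E\cap\Lambda_j$ by induction on $j$, taking the proportion $p(r)$ of each set $\Lambda_j\cap\{\ph_E=r\}$. This is possible as $\mu$ has no atoms.
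\end{proof}

\begin{lemma}[\textbf{Nets}]\label{L_net}
Let $n\ge1$.

\textbf{a)} Every $B\subseteq Y$ has an \emph{$n$-net}, by which we mean an $n$-separated set $D\subseteq B$ such that $\ph_D\le2n$ on $B\setminus D$ and $\mu((B\setminus D)\cap\{\ph_D>n\})\le1/n$.

\textbf{b)} Every $n$-separated $D\subseteq Y$ is a disjoint union of three $2n$-separated sets.
\end{lemma}

\begin{proof}
We may assume that the given sets have positive measure.

\textbf{a)} Take $M\subseteq B\cap\{\ph_B>n\}$ with $0<\mu(M)\le n^{-2}$. This set is $n$-separated. Lemma \ref{L_sel} with $p=1_{(n,\infty)}$ gives $E$ such that $D':=E\setminus M$ equals $(B\setminus M)\cap\{\ph_E>n\}$. As in the construction of semi-kernels of directed graphs \cite{CL}, put
\[
D:=D'\cup(M\cap\{\ph_{D'}>n\}).
\]
Then $D$ is $n$-separated, $\ph_D\le n$ on $M\setminus D$, and $\ph_E\le n$ on $B\setminus E$. Hence $\ph_D\le2n$ on $B\setminus D$. A point of $B\setminus D$ with $\ph_D>n$ must have $\ph_M\le n$, and $\mu(\ph_M\le n)\le1/n$.

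\textbf{b)} Let $M:=D\cap\{\ph_D>2n\}$, and split $D\setminus M$ according to the parity of the entrance time of $M$ under $T_D$. A return to either class takes at least two steps of $T_D$.
\end{proof}

If $D$ is an $n$-net of $B$, then
\begin{equation}\label{netincl}
\{\ph_B\le m\}\subseteq\{\ph_D\le m+2n\}\quad\text{for all }m.
\end{equation}
For each $n\ge1$ we fix an $n$-net $Y_n$ of $Y$. It satisfies
\begin{equation}\label{Yn}
h_n(Y_n)+\mu(Y_n)\ge1-1/n.
\end{equation}

\head{Exceptional sets are rarely visited.} Let $n^+:=b(2a(n))$, and consider the conditions
\begin{itemize}
\item[(W1)] $h_n(E)-a(n)\mu(E)\to0$ as $n\to\infty$, uniformly in $n^+$-separated $E\subseteq Y$;
\item[(W2)] $h_{n_k}(D_k)\to0$ whenever $n_k\to\infty$, $D_k\subseteq Y$ and $a(n_k)\mu(D_k)\to0$.
\end{itemize}
Because of \eqref{Yn}, condition (W2) alone implies
\begin{equation}\label{Ynlow}
\liminf_{n\to\infty}a(n)\mu(Y_n)>0.
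\end{equation}

\begin{lemma}[\textbf{Structure of weakly uniform sets}]\label{L_bad}
The set $Y$ is weakly uniform for $a$ iff \textup{(W1)} and \textup{(W2)} hold. In this case
\begin{equation}\label{Ynasy}
h_n(Y_n)\to1,\qquad a(n)\mu(Y_n)\to1,\qquad a(2n)=O(a(n)),
\end{equation}
and for each $\eps>0$ we have $h_n(B_{n,\eps})\to0$, where
\[
B_{n,\eps}:=Y\cap\Big\{\sup_{0\le m\le n}|U_m-a(m)|>\eps\,a(n)\Big\}.
\]
\end{lemma}

\begin{proof}
\textbf{(i)} Assume \eqref{WU}. Then (W1) is clear. Also $a(n)\mu(Y_n)\le1+o(1)$, so $\mu(Y_n)\to0$, and \eqref{Yn} gives the first two parts of \eqref{Ynasy}. Splitting $Y_n$ into three $2n$-separated sets yields $a(2n)\mu(Y_n)\le3+o(1)$, and hence the third part. For any $D\subseteq Y$, split an $n$-net $D'$ of $D$ into nine $4n$-separated sets. This shows that
\[
h_n(D)\le h_{4n}(D')\le a(4n)\mu(D)+o(1)
\]
uniformly in $D$, which proves (W2).

\textbf{(ii)} Now assume (W1) and (W2). Applying (W1) at time $b(a(2n)/2)$ to the three $2n$-separated pieces of $Y_n$, we get $a(2n)\mu(Y_n)\le6+o(1)$. By \eqref{Ynlow}, again $a(2n)=O(a(n))$. In particular, $a(3n^+)=O(a(n))$.

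Fix an integer $J\ge2/\eps$ and let $m_j:=b(ja(n)/J)$. Both $U_m$ and $a(m)$ are monotone in $m$, so $B_{n,\eps}$ is covered by the $2J$ sets
\[
B_j^\pm:=Y\cap\{\pm(U_{m_j}-a(m_j))>\eps a(n)/2\},\qquad1\le j\le J.
\]
Let $D$ be an $n^+$-net of one of them. Since $m_j^+\le n^+$, condition (W1) gives
\[
\tfrac\eps2\,a(n)\mu(D)\le|h_{m_j}(D)-a(m_j)\mu(D)|\longrightarrow0.
\]
By \eqref{netincl} and (W2), $h_n(B_j^\pm)\le h_{3n^+}(D)\to0$. Therefore $h_n(B_{n,\eps})\to0$.

\textbf{(iii)} Still assuming (W1) and (W2), let $E\subseteq Y$ be $n$-separated and write $B:=B_{n,\eps}$. Using (W1) at time $b(a(n)/2)$ we find, uniformly in $E$,
\[
a(n)\mu(E)\le2+o(1),\qquad a(n)\mu(E\cap B)\le2h_n(B)+o(1)=o(1).
\]
Moreover, $h_n(E)=h_n(E\cap B)+\int_{E\setminus B}U_n\,d\mu$, where the first term tends to zero. Thus $|h_n(E)-a(n)\mu(E)|\le2\eps+o(1)$, and \eqref{WU} follows.
\end{proof}

By \eqref{Ynasy}, a weakly uniform set determines $a$ up to asymptotic equivalence.

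\begin{lemma}[\textbf{Asymptotic subadditivity}]\label{L_sub}
If $Y$ is weakly uniform for $a$, then $a(n)-a(n-r)\le a(r)+o(a(n))$ uniformly in $r\in[0,n]$.
\end{lemma}

\begin{proof}
Let $E:=Y_n$ and $B:=B_{n,\eps}$. As $a(n)\mu(E)\to1$ and $a(n)\mu(E\cap B)\to0$,
\[
h_n(E)-h_{n-r}(E)\ge\int_{E\setminus B}(U_n-U_{n-r})\,d\mu\ge[a(n)-a(n-r)]\mu(E)-2\eps-o(1).
\]
For an upper bound, put $D:=Y\cap\{\ph_E-\ph_Y\le n-r<\ph_E\}$. Along one excursion from $E$, the intervals $[\ph_E-\ph_Y,\ph_E)$ belonging to the successive visits to $Y$ are disjoint. So the excursion meets $D$ at most once, and $\mu(D)\le\mu(E)$ by \eqref{kac}.

Suppose that $x\in Y$ and $n-r<\ph_E(x)\le n$. Let $l\ge0$ be the largest integer with $l<\ph_E(x)-(n-r)$ and $T^lx\in Y$. Then $l<r$ and $T^lx\in D$. Hence
\[
h_n(E)-h_{n-r}(E)\le\mu(D)+h_n(B)+\int_{D\setminus B}U_r\,d\mu\le a(r)\mu(E)+\eps+o(1).
\]
Compare the two bounds and let $\eps\to0$.
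\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T_rel}}]
\textbf{(i)} Put $d_n(r):=a(n)-a(n-r)$. Denote the integrals on the left and right of \eqref{rel} by $H(E)$ and $I(E)$, with value zero for null sets. Every visit to $E$ except the first follows another visit, so
\[
1_{\{\ph_E\le n\}}\,f\circ T_E=\sum_{1\le l\le n}\big(1_Ef-1_{E\cap\{\ph_E\le n-l\}}\,f\circ T_E\big)\circ T^l .
\]
Integration with respect to $\mu_Y$ gives
\begin{equation}\label{exact}
H(E)=\int_E\big(f\,U_n-(f\circ T_E)\,U_{n-\ph_E}\big)\,d\mu .
\end{equation}
Integrating with respect to $\mu$ instead, and using the $T_E$-invariance of $\mu_E$, we get
\begin{equation}\label{exactmu}
\int_{\{\ph_E\le j\}}f\circ T_E\,d\mu=\int_E(\ph_E\wedge j)\,f\circ T_E\,d\mu\quad\text{for }j\in\mathbb N.
\end{equation}

\textbf{(ii)} Fix $\eps\in(0,1)$, and let $B:=B_{n,\eps}$ and $E':=E\setminus B$. Then $|H(E)-H(E')|\le h_n(B)\to0$. In \eqref{exact} for $E'$, replace $U$ by $a$ and use the $T_{E'}$-invariance of $\mu_{E'}$. This gives $|H(E')-I(E')|\le2\eps L$.

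\textbf{(iii)} It remains to compare $I(E)$ and $I(E')$, whose integrands agree on $E'\cap T_E^{-1}E'$. Let $m:=b(\eps a(n))$. We always have $d_n\le a(n)$. By Lemma \ref{L_sub}, $d_n(r)\le2\eps a(n)$ for $r\le m$ and large $n$. Therefore
\[
|I(E)-I(E')|\le4\eps L+2a(n)\big(\mu(D_1)+\mu(D_2)+\mu(D_3)\big),
\]
where
\begin{gather*}
D_1:=E\cap B\cap\{\ph_E>m\},\qquad D_2:=E\cap T_E^{-1}B\cap\{\ph_E>m\},\\
D_3:=E'\cap\{\ph_B\le m<\ph_{E'}\}.
\end{gather*}
We have $\lfloor m\rfloor\mu(D_i)\le\mu(\ph_B\le2m)$ for each $i$. For $i=2$ this follows from \eqref{exactmu} with $f=1_B$. For $i=1,3$ the set $D_i$ is $m$-separated, so the left side is the measure of $\{\ph_{D_i}\le m\}\subseteq\{\ph_B\le2m\}$.

Finally, let $D$ be an $m$-net of $B$. Then $\mu(\ph_B\le2m)\le4m\,\mu(D)$ by \eqref{netincl}, while
\[
\eps a(n)\mu(D)=a(m)\mu(D)\le h_n(B)+o(1)\longrightarrow0
\]
by \eqref{WU}. So $a(n)\mu(D_i)\to0$, and $|H(E)-I(E)|\le6\eps L+o(1)$ uniformly in $E$ and $f$.
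\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C_lin}}]
Let $\wt F_k,F_k$ be the two distribution functions, and $A_k(t):=\mu(E_k)a(n_kt)$. Theorem \ref{T_rel} at time $n_kt$ says that
\[
F_k(t)=A_k(t)-\int_{[0,t]}A_k(t-r)\,d\wt F_k(r)+o(1).
\]
Convolution of locally finite measures on $[0,\infty)$ is vaguely continuous. Thus every joint limit point satisfies $F=A-A*d\wt F$ a.e. By \eqref{Ynasy}, $A$ grows at most polynomially, so $0<\mathcal LA<\infty$, and \eqref{lap} follows. In \eqref{lap}, each of $F,\wt F$ determines the other. Compactness finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P_unif}}]
Let $u$ be the density in the definition. It is bounded on $Y$, and integrating the defining relation over $Y$ shows that $a_T(n+1)\sim a_T(n)$. Hence $\sum_{1\le l\le n}\wh T^lu\sim a_T(n)$ uniformly on $Y$. For $n$-separated $E\subseteq Y$ and $S:=\{\ph_E\le n\}$ we obtain
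\[
1\ge\int_Su\,d\mu=(1+o(1))\,a_T(n)\mu(E).
\]
In particular, $\mu(E)\to0$ uniformly in $E$. It remains to see that $\int_S(u-1_Y)\,d\mu\to0$ uniformly. Since $\mu(S\triangle T^{-1}S)\le2\mu(E)$, we have $\int_S(v-\wh Tv)\,d\mu\to0$ uniformly for each fixed $v\in L_1(\mu)$. By ergodicity and the Hahn--Banach theorem, the functions $v-\wh Tv$ are dense among the $L_1$-functions of integral zero.
\end{proof}

\section{The exact conditions and the possible limits}\label{S_main}

We first note that \eqref{RZ} is local in time.

\begin{lemma}[\textbf{Local inversion}]\label{L_abel}
Let $\rho$ be a finite measure on $[0,\infty]$, and $t_0\in(0,\infty]$. The restrictions to $[0,t_0)$ of $K_\alpha\rho$ and of $r\mapsto\rho((r,\infty])$ determine each other. If $K_\alpha\rho$ is non-decreasing, it is continuous.
\end{lemma}

\begin{proof}
For $\alpha=0$ we have $K_0\rho(t)=t\rho((t,\infty])$, which can only jump downwards. For $\alpha>0$ the kernel is continuous, and
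\[
K_\alpha\rho(x^\alpha)=\int_0^x\rho((y^\alpha,\infty])\,\alpha(x-y)^{\alpha-1}\,dy .
\]
If $\alpha=1$, differentiate. If $\alpha<1$, convolve with $x^{-\alpha}$ and then differentiate.
\end{proof}

\head{When are the two kinds of convergence equivalent?} The next theorem assumes only the general setup.

\begin{theorem}[\textbf{Characterization of local equivalence}]\label{T_main}
For any scaling function $a$, the following are equivalent.
\begin{itemize}
\item[(A)] $(Y,a)$ has the local equivalence property.
\item[(B)] $a\in\RV_\alpha$ for some $\alpha\in[0,1]$, and $Y$ is weakly uniform for $ca$ for some constant $c\in(0,\infty)$.
\end{itemize}
If \textup{(B)} holds with $c=1$, then return and hitting limits are related by \eqref{RZ}.
\end{theorem}

Property (A) is unaffected when $a$ is multiplied by a constant, so $c=1$ is only a normalization. If weak uniformity is known, much less than (A) implies regular variation.

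\begin{theorem}[\textbf{Regular variation is necessary}]\label{T_rv}
Let $Y$ be weakly uniform for $a$. Suppose that the return laws converge for every rare sequence whose hitting laws converge to the uniform law on $[0,1]$. Then $a\in\RV_\alpha$ for some $\alpha\in[0,1]$.

In particular, if $Y$ is uniform, then $(Y,a_T)$ has the equivalence property iff $a_T$ is regularly varying.
\end{theorem}

\head{Which laws occur?} The answer depends on the system only through $\alpha$.

\begin{theorem}[\textbf{All limit laws}]\label{T_real}
Let $Y$ be weakly uniform for $a\in\RV_\alpha$, $\alpha\in[0,1]$. Let $\eps_k\in(0,\mu(Y))$ tend to zero, and let $\wt G,G\in\mathcal F$. There are sets $E_k\subseteq Y$ with $\mu(E_k)=\eps_k$, return limit $\wt G$ and hitting limit $G$ if and only if $G=K_\alpha\wt G$.
\end{theorem}

\begin{remark}[\textbf{The classes of limits}]
Thus $\wt G$ is a return limit iff $K_\alpha\wt G$ is non-decreasing and bounded by $1$. For $\alpha=1$ these are the laws of mean at most $1$, as in \cite{La}. For $\alpha=0$ the hitting limits are exactly the $G\in\mathcal F$ for which $G(t)/t$ is non-increasing and at most $1$.
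\end{remark}

\head{Consecutive visits.} Let $\Phi_E:=(R_E\circ T_E^j)_{j\ge0}$, with values in the compact space $\Omega:=[0,\infty]^{\mathbb N_0}$, and let $\sigma$ be the shift on $\Omega$.

\begin{theorem}[\textbf{Return- versus hitting-time processes}]\label{T_proc}
Let $Y$ be weakly uniform for $a\in\RV_\alpha$, $\alpha\in[0,1]$, and let $(E_k)$ be a rare sequence. The laws of $\Phi_{E_k}$ under $\mu_{E_k}$ converge weakly to some $\wt P$ iff their laws under $\mu_Y$ converge vaguely on $\{\omega\in\Omega:\omega_0<\infty\}$ to some $P$. The limits determine each other through
\begin{equation}\label{proc}
\int_{\{\omega_0\le t\}}\psi(\sigma\omega)\,dP(\omega)=\int K_\alpha(t,\omega_0)\,\psi(\sigma\omega)\,d\wt P(\omega),\qquad t\ge0,\ \psi\in C(\Omega).
\end{equation}
\end{theorem}

\section{Proofs for Section \ref{S_main}}

\head{Sufficiency.} For $x\in[0,\infty]$ define
\[
\chi_n(x):=\frac{a\big(n-b(xa(n))\big)}{a(n)} .
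\]
This function is non-increasing, equals $1$ at $0$, and vanishes on $[1,\infty]$. It satisfies
\begin{equation}\label{chi}
a(n-r)/a(n)=\chi_n\big(a(r)/a(n)\big)\quad\text{for }r\ge0.
\end{equation}

\begin{lemma}[\textbf{Passing to the limit}]\label{L_lim}
Let $Y$ be weakly uniform for $a\in\RV_\alpha$, $\alpha\in[0,1]$. Let $E_k\subseteq Y$ with $0<\mu(E_k)\le\eps_k\to0$, let $f_k:Y\to[0,1]$, and put $S_k:=\eps_ka(\ph_{E_k})$. Suppose that the measures
\[
\rho_k(\cdot):=\eps_k^{-1}\int_{E_k\cap\{S_k\in\,\cdot\,\}}f_k\circ T_{E_k}\,d\mu
\]
converge weakly on $[0,\infty]$ to $\rho$. Then $\int_{\{S_k\le t\}}f_k\circ T_{E_k}\,d\mu_Y\to K_\alpha\rho(t)$ for every $t>0$ which is not an atom of $\rho$.
\end{lemma}

\begin{proof}
Let $n:=b(t/\eps_k)$. By Theorem \ref{T_rel} and \eqref{chi}, the integral equals
\[
\int t\,[1-\chi_n(r/t)]\,\rho_k(dr)+o(1).
\]
If $\alpha>0$, then $b(xa(n))\sim x^{1/\alpha}n$ for $x>0$. So $\chi_n(x)\to(1-x^{1/\alpha})_+^\alpha$, uniformly by monotonicity. If $\alpha=0$ and $x<1$, then eventually $b(xa(n))\le n/2$, so $\chi_n\to1$ uniformly on $[0,x]$. In both cases the assertion follows.
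\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T_main}, \textup{(B)} implies \textup{(A)}}]
We may take $c=1$. By Lemma \ref{L_lim} with $\eps_k=\mu(E_k)$ and $f_k=1$, and by right-continuity, every joint limit point $(\wt G,G)$ of the return and hitting laws satisfies \eqref{RZ}. By Lemma \ref{L_abel}, all these $\wt G$ agree on $[0,t_0)$ iff all these $G$ do. By compactness, this is (A).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T_proc}}]
Apply Lemma \ref{L_lim} with $f_k=\psi\circ\Phi_{E_k}$, where $0\le\psi\le1$. Since $\Phi_E\circ T_E=\sigma\Phi_E$, every joint limit point $(\wt P,P)$ satisfies \eqref{proc}, first for all but countably many $t$ and then for all $t$ by right-continuity. So $\wt P$ determines $P$ on $\{\omega_0<\infty\}$.

Conversely, by Lemma \ref{L_abel}, this restriction of $P$ determines $\wt P$ on $\{\omega_0>0\}$. Also, $\wt P$ is $\sigma$-invariant because $T_E$ preserves $\mu_E$. Hence, for Borel sets $S$,
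\begin{multline*}
\wt P[\omega_0=0,(\omega_1,\dots,\omega_d)\in S]\\
=\wt P[(\omega_0,\dots,\omega_{d-1})\in S]-\wt P[\omega_0>0,(\omega_1,\dots,\omega_d)\in S].
\end{multline*}
Starting from $\wt P(\Omega)=1$, this determines all finite-dimensional marginals by induction. Compactness gives the equivalence.
\end{proof}

\head{Necessity.} We test the hypothesis of Theorem \ref{T_rv} on the nets $Y_n$, whose hitting limit is the same in every weakly uniform set.

\begin{proof}[\textbf{Proof of Theorem \ref{T_rv}}]
\textbf{(i)} For $t\in(0,1)$ and large $n$, \eqref{Ynasy} gives $b(t/\mu(Y_n))\le n$, so $\mu_Y(R_{Y_n}\le t)\to t$ by \eqref{WU}. Thus the hitting laws of the $Y_n$ tend to the uniform law. By hypothesis their return laws converge along every sequence $n_k\to\infty$, and hence as $n\to\infty$. So under $\mu_{Y_n}$ the variables $Z_n:=a(\ph_{Y_n})/a(n)$ converge in law to some $Z$ with values in $[1,\infty]$.

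\textbf{(ii)} Fix $x\in(0,1)$, let $N\to\infty$, and put $n:=b(xa(N))$. Then $h_N(Y_n)\to1$ and $a(N)\mu(Y_n)\to1/x$. Theorem \ref{T_rel} for $Y_n$ at time $N$, together with \eqref{chi}, gives
\[
\EE[\chi_N(xZ_n)]\longrightarrow1-x .
\]
Let $\chi$ be a limit point of $(\chi_N)$ in the sense of Helly's theorem. For all but countably many $x$, the variable $xZ$ is almost surely a continuity point of $\chi$. Therefore $\EE[\chi(xZ)]=(1-x)_+$ for a.e.\ $x>0$, both sides being zero for $x>1$. Multiply by $x^{s-1}$ and integrate to get
\[
\EE[Z^{-s}]\int_0^1\chi(x)\,x^{s-1}\,dx=\frac1{s(s+1)}\quad\text{for }s>0.
\]
This determines $\chi$ a.e. Hence $\chi_N\to\chi$ at the continuity points of $\chi$ in $(0,1)$, as $N\to\infty$.

\textbf{(iii)} Let $\beta\in(0,1)$, and suppose that $a((1-\beta)N)/a(\beta N)\to q\in(0,\infty)$. We claim that $x_N:=a(\beta N)/a(N)$ converges. By \eqref{chi}, $\chi_N(x_N)=qx_N+o(1)$. If $x<x'$ were two limit points of $(x_N)$, then monotonicity would give $qx'\le\chi(y)\le qx$ at each continuity point $y\in(x,x')$, which is impossible.

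For $\beta=1/2$ the claim shows that $a(N/2)/a(N)$ converges, and the limit is positive by \eqref{Ynasy}. So the claim also applies to $\beta=1/3$, and $a(N/3)/a(N)$ has a positive limit as well. Thus $\lim a(\gamma N)/a(N)$ exists for all $\gamma$ in the dense subgroup $\{2^i3^j:i,j\in\mathbb Z\}$ of $(0,\infty)$. The limit is a non-decreasing homomorphism, so it equals $\gamma^\alpha$ for some $\alpha\ge0$. Monotonicity of $a$ extends this to all $\gamma>0$. Lemma \ref{L_sub} with $r=n/2$ gives $\alpha\le1$.

The last assertion follows with Proposition \ref{P_unif} and the implication from (B) to (A).
\end{proof}

To derive weak uniformity from (A) we need some sets whose two limits are known in every system.

\begin{lemma}[\textbf{Sets with immediate returns and no hits}]\label{L_clu}
For any scaling function $a$ and any positive $\eps_k\to0$, there is a rare sequence $(C_k)$ with $\mu(C_k)\sim\eps_k$, return limit $\delta_0$, and hitting limit $\delta_\infty$.
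\end{lemma}

\begin{proof}
Let $\eps=\eps_k<1/2$, $n:=b(\eps^{-1/2})$ and $N:=b(\eps^{-2})$. Take $M\subseteq Y$ with $0<\mu(M)\le\eps^2/(1+N)$, and let $\tau$ be the entrance time of $M$ under $T_Y$. Each level $Y\cap\{\tau=j\}$ has measure at most $\mu(M)$. Group consecutive levels into blocks with measure in $[\eps,\eps+\eps^2]$, until at most $\eps$ is left. The blocks cover more than half of $Y$, so one of them, $C$, satisfies $\mu_C(\ph_Y>n)\le2\mu_Y(\ph_Y>n)$.

On $C$ we have $\ph_C=\ph_Y$, except on its lowest level. Therefore
\[
\mu_C(\ph_C>n)\le2\mu_Y(\ph_Y>n)+\eps\longrightarrow0.
\]
A point of $Y$ with $\ph_C\le N$ lies in $C$, or in one of the next $\lfloor N\rfloor$ levels, or has $\tau\le N$. So $h_N(C)\le\mu(C)+2\eps^2\to0$. Finally, $\mu(C)a(n)\to0$ and $\mu(C)a(N)\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T_main}, \textup{(A)} implies \textup{(B)}}]
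Interlacing two rare sequences and applying (A), we obtain the following principle. If their return laws have a common limit on $[0,t_0)$, then so have their hitting laws, and conversely.

\textbf{(i)} We prove (W2). Given $n_k$ and $D_k$, take $C_k$ from Lemma \ref{L_clu} with $\eps_k=1/a(n_k)$, and set $E_k:=C_k\cup D_k$. Since $\mu(E_k)\sim\mu(C_k)$ and $\ph_{E_k}\le\ph_{C_k}$, the return limit of $(E_k)$ is $\delta_0$. By the principle its hitting limit is $\delta_\infty$. So $h_{n_k}(D_k)\le\mu_Y(R_{E_k}\le2)\to0$, the inequality being valid for large $k$.

\textbf{(ii)} Call a rare sequence a \emph{$t$-sequence} if $R_{E_k}>t$ on $E_k$ for all large $k$. By \eqref{Ynlow}, for small $t>0$ we obtain one by taking subsets of $Y_k$ of measure $t/a(k)$. Let $t^*\in(0,\infty]$ be the supremum of the $t$ for which $t$-sequences exist. The return distribution functions of a $t$-sequence eventually vanish on $[0,t)$. By the principle, there is one non-decreasing right-continuous function $G^*$ on $[0,t^*)$ such that the hitting laws of every $t$-sequence converge to $G^*$ on $[0,t)$.

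Let $(E_k)$ be a $t$-sequence and $\theta\in(0,1)$. Split $E_k$ into sets $E_k'$ and $E_k''$ of relative measures $\theta$ and $1-\theta$. These form a $\theta t$-sequence and a $(1-\theta)t$-sequence. For $s<t$ and $n:=b(s/\mu(E_k))$ the set $E_k$ is $n$-separated, so $h_n(E_k)=h_n(E_k')+h_n(E_k'')$. In the limit,
\[
G^*(s)=G^*(\theta s)+G^*((1-\theta)s)
\]
for all but countably many $s<t^*$, and then for all by right-continuity. As $G^*$ is monotone, $G^*(s)=cs$ for some $c\ge0$. If $c=0$, then a $t$-sequence and a sequence from Lemma \ref{L_clu} would have equal hitting limits but different return limits on $[0,t)$. Hence $c>0$, and $t^*\le1/c$.

\textbf{(iii)} We prove (W1) for $ca$. Let $n_k\to\infty$ and let $E_k\subseteq Y$ be $n_k^+$-separated. Passing to a subsequence, assume that $a(n_k)\mu(E_k)\to s\in[0,\infty]$. If $s=\infty$, subsets of the $E_k$ would form $t$-sequences for every $t$, contradicting $t^*<\infty$. If $s=0$, then $h_{n_k}(E_k)\to0$ by (W2). Otherwise $(E_k)$ is a $\frac32s$-sequence, and
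\[
h_{n_k}(E_k)=\mu_Y\big(R_{E_k}\le a(n_k)\mu(E_k)\big)\longrightarrow cs .
\]
This proves (W1). By Lemma \ref{L_bad}, $Y$ is weakly uniform for $ca$. Theorem \ref{T_rv}, applied to $ca$, gives regular variation.
\end{proof}

\head{Realizing a given pair of laws.} Lemma \ref{L_sel} allows us to prescribe the density of the return law with respect to the hitting law. Combined with \eqref{RZ}, this yields a Volterra equation which identifies the limit.

\begin{lemma}[\textbf{Uniqueness}]\label{L_vol}
Let $\lambda:[0,L]\to[0,\infty)$ be continuous, and let $\Delta:[0,L]\to\mathbb R$ be continuous and of bounded variation. If
\[
\Delta(t)=-\int_{[0,t]}\big(t-K_\alpha(t,r)\big)\lambda(r)\,d\Delta(r)\quad\text{for }0\le t<L,
\]
then $\Delta=0$.
\end{lemma}

\begin{proof}
Clearly $\Delta(0)=0$. Let $\alpha>0$. The kernel $\kappa(t,r):=(t^{1/\alpha}-r^{1/\alpha})_+^\alpha$ is non-decreasing in $t$ and non-increasing in $r$. If $\Delta$ vanishes on $[0,t_1]$, its total variation $V(t)$ on $[0,t]$ therefore satisfies
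\[
V(t)\le\max\lambda\cdot\kappa(t,t_1)\,V(t)\quad\text{for }t_1<t<L.
\]
As $\kappa(t,t_1)\to0$ for $t\searrow t_1$, the function $\Delta$ vanishes on a larger interval. So $\Delta=0$.

If $\alpha=0$, then $\Delta(t)=-tW(t)$, where $W(t):=\int_0^t\lambda\,d\Delta$. The product rule gives $(1+t\lambda)\,d\Delta=-W\,dt$. Hence $W'=-\lambda W/(1+t\lambda)$ and $W(0)=0$, so that $W=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T_real}}]
Necessity is part of Theorem \ref{T_main}. For sufficiency we need only consider large $k$.

\textbf{(i)} Fix $L\ge1$. Call $g=K_\alpha\rho$ a \emph{target} if $\rho$ has total mass $m\in(0,1]$, $g$ is non-decreasing, $g(L)\le1$, and $d\rho=\lambda\,dg$ on $[0,L]$ for some continuous $\lambda\ge0$. For a given target we shall construct sets $E_k\subseteq Y$ with
\begin{equation}\label{goal}
0<\mu(E_k)\le\eps_k\quad\text{and}\quad\mu_Y(\eps_ka(\ph_{E_k})\le t)\longrightarrow g(t)\quad\text{for }t<L.
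\end{equation}

Let $\eps=\eps_k$ be so small that $\eps\le m$ and $\eps\max\lambda\le1$. Put $N:=b(L/\eps)$ and
\[
p(r):=\eps\lambda(\eps a(r))\ \text{ for }r\le N,\qquad p(r):=1\ \text{ for }r>N.
\]
Take $M\subseteq Y$ with $0<\mu(M)\le\eps^2/(1+N)$, and let $E^\infty$ be the set given by Lemma \ref{L_sel} with $B=Y$. For $0\le J\le\infty$ let $E^J:=M\cup\bigcup_{j\le J}(E^\infty\cap\Lambda_j)$. Choose the largest $J\le\infty$ with $\mu(E^J)\le m\eps$, and set $E_k:=E:=E^J$.

On $\Lambda_j$ we have $\ph_E=\ph_{E^\infty}$ if $j\le J$, and $\ph_E\ge j-J$ if $j>J$. Since $\mu(\Lambda_j)\le\mu(M)$, the part of $Y\cap\{\ph_E\le N\}$ outside $\bigcup_{j\le J}\Lambda_j$ has measure at most $(1+N)\mu(M)\le\eps^2$. Consequently,
\begin{equation}\label{rate}
\sum_{r\le N}\big|\mu(E\cap\{\ph_E=r\})-p(r)\,\mu_Y(\ph_E=r)\big|\le2\eps^2 .
\end{equation}
Moreover,
\begin{equation}\label{alt}
\mu(E)>m\eps-\eps^2\qquad\text{or}\qquad\mu_Y(\ph_E\le N)\ge1-\eps .
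\end{equation}
Indeed, if $J<\infty$, the first inequality follows from maximality. If $J=\infty$, then $Y\cap\{\ph_E>N\}\subseteq E$ by the choice of $p$, and the second holds.

\textbf{(ii)} Take any subsequence along which one fixed alternative of \eqref{alt} holds and the measures $\rho_k$ of Lemma \ref{L_lim}, with $f_k=1$, converge. The limit $\rho_*$ has mass $\theta m$ for some $\theta\in[0,1]$. By Lemmas \ref{L_lim} and \ref{L_abel}, the distribution functions in \eqref{goal} converge to the continuous function $g_*:=K_\alpha\rho_*$. Divide \eqref{rate} by $\eps$ and test against continuous functions with compact support in $[0,L)$. This gives $d\rho_*=\lambda\,dg_*$ on $[0,L)$.

The signed measure $\rho_*-\theta\rho$ has total mass zero, and $K_\alpha(t,r)=t$ for $r>t$. So $\Delta:=g_*-\theta g$ satisfies the equation of Lemma \ref{L_vol}, and $g_*=\theta g$ on $[0,L]$. The first alternative of \eqref{alt} gives $\theta=1$. The second gives $1=g_*(L)=\theta g(L)\le\theta$. In either case $g_*=g$ on $[0,L]$, which proves \eqref{goal}.

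\textbf{(iii)} Let $\wt G,G\in\mathcal F$ satisfy $G=K_\alpha\wt G$. We show that $G$ is a uniform limit of targets on $[0,L]$. Note that $G$ is continuous, and that $\wt G$ has no mass at $\infty$ because $G$ is bounded.

Fix $\eta>0$, let $\rho_1$ be the restriction of the law $\wt G$ to $(\eta,\infty)$, and put $g_1:=K_\alpha\rho_1$. We have $0\le K_\alpha(t,r)\le r$, and $K_\alpha(\cdot,r)$ is non-increasing on $[r,\infty)$. For $\alpha>0$, both facts follow from the concavity of $x^\alpha$. So $0\le G-g_1\le\eta$, and $G-g_1$ is non-increasing on $[\eta,\infty)$. Since $g_1$ is linear on $[0,\eta]$, it is non-decreasing everywhere.

Next take a smooth probability density $\phi$ supported in $(1,1+\eta)$, and define $\rho_2(S):=\int\phi(s)s^{-1}\rho_1(s^{-1}S)\,ds$. This measure has mass at most $1$. Its density $y^{-1}\int\phi(y/r)\,\rho_1(dr)$ is continuous and vanishes near $0$. Because $K_\alpha(t,sr)=sK_\alpha(t/s,r)$,
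\[
g_2(t):=K_\alpha\rho_2(t)=\int\phi(s)\,g_1(t/s)\,ds .
\]
This function is non-decreasing, at most $1$, smooth on $(0,\infty)$, and linear near $0$. Finally, put
\[
\rho:=\frac{\rho_2+\eta\,\delta_\infty}{1+\eta L},\qquad g(t):=K_\alpha\rho(t)=\frac{g_2(t)+\eta t}{1+\eta L}.
\]
The derivative of $g$ is continuous and strictly positive, so $g$ is a target. As $\eta\to0$, it tends to $G$ uniformly on $[0,L]$.

\textbf{(iv)} Letting $L\to\infty$ and $\eta\to0$ in a diagonal argument, we obtain sets $E_k'\subseteq Y$ with $\mu(E_k')\le\eps_k$ and $\mu_Y(\eps_ka(\ph_{E_k'})\le t)\to G(t)$ for all $t$. Take $C_k$ from Lemma \ref{L_clu} with $\mu(C_k)\sim2\eps_k$, and choose $E_k$ with $E_k'\subseteq E_k\subseteq E_k'\cup C_k$ and $\mu(E_k)=\eps_k$. Since $(C_k)$ has hitting limit $\delta_\infty$, the sequence $(E_k)$ has hitting limit $G$. By Theorem \ref{T_main} and Lemma \ref{L_abel}, its return limit is $\wt G$.
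\end{proof}

\section{Invertible systems and a renewal example}\label{S_ex}

\head{Invertible maps.} An invertible $T$ has no uniform sets. Indeed, $\wh Tu=u\circ T^{-1}$, and by Aaronson's theorem (\S2.4 of \cite{A}) no normalization makes the ergodic sums of a density under $T^{-1}$ converge a.e.\ to a positive constant. So the results of \cite{RZ,BT} quoted above never apply to such maps. Ours do, but only for one index.

\begin{proposition}[\textbf{Weak uniformity for $\alpha=1$ and for invertible maps}]
Let $\mu(Y)=1$ and $w_n:=\int_Y(\ph_Y\wedge n)\,d\mu$.

\textbf{a)} Suppose that $a\in\RV_1$, that $w_n\sim n/a(n)$, and that $b(m)^{-1}\sum_{j=0}^{m-1}\ph_Y\circ T_Y^j\to1$ in $\mu_Y$-probability. Then $Y$ is weakly uniform for $a$.

\textbf{b)} If $T$ is invertible and $(Y,a)$ has the local equivalence property, then $a\in\RV_1$.
\end{proposition}

\begin{proof}
\textbf{a)} Fix $\eps\in(0,1)$, and let $m:=\lfloor(1-\eps)a(n)\rfloor$ and $m':=\lceil(1+\eps)a(n)\rceil$. With probability tending to $1$, the $m$-th return to $Y$ occurs before time $n$ and the $m'$-th after time $n$. Let $E\subseteq Y$ be $n$-separated, and $V:=\sum_{j=1}^m1_E\circ T_Y^j$. Then, uniformly in $E$,
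\[
\mu_Y(V\ge1)-o(1)\le h_n(E)\le m'\mu(E)+o(1).
\]
The nonnegative variables $\Sigma:=n^{-1}\sum_{j=0}^{m-1}(\ph_Y\wedge n)\circ T_Y^j$ tend to $1-\eps$ in probability, and their means $mw_n/n$ have the same limit. So they converge in $L_1(\mu_Y)$. Each passage between two visits to $E$ contributes at least $1$ to $\Sigma$. Hence the integer $(V-1)_+$ is at most $\Sigma\,1_{\{\Sigma\ge1\}}$, whose integral tends to zero. It follows that $\mu_Y(V\ge1)=m\mu(E)-o(1)$. In particular, $m\mu(E)\le1+o(1)$, and letting $\eps\to0$ gives \eqref{WU}.

\textbf{b)} By Theorem \ref{T_main} we may assume that $Y$ is weakly uniform for $a\in\RV_\alpha$. For $n\in\mathbb N$ let $E:=T_Y(Y\cap\{\ph_Y>n\})$. By invertibility, $\mu(E)=\mu_Y(\ph_Y>n)$, and no point of $Y$ enters $E$ within $n$ steps. So $E$ is $n$-separated and $h_n(E)=0$, whence $\mu_Y(\ph_Y>n)=o(1/a(n))$. If $\alpha<1$, Karamata's theorem gives $w_n=o(n/a(n))$. But \eqref{exactmu} and \eqref{Ynasy} show that
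\[
w_n=\mu(\ph_Y\le n)\ge\mu(\ph_{Y_n}\le n)=n\mu(Y_n)\sim n/a(n).\qedhere
\]
\end{proof}

For example, let $T$ be the tower over a two-sided Bernoulli shift $T_Y$, with independent heights satisfying $\mu_Y(\ph_Y>n)=1/(n+1)$ for $n\in\mathbb N_0$. Then $w_n\sim\log n$, and the sum of $m$ heights divided by $m\log m$ tends to $1$ in probability (\S VII.7 of \cite{F}). So $Y$ is weakly uniform for $a(n)\sim n/\log n$. Theorems \ref{T_main}, \ref{T_real} and \ref{T_proc} apply, although $T$ has no uniform set.

\head{Global equivalence is weaker than local equivalence.} It is natural to ask whether (A) in Theorem \ref{T_main} can be replaced by the equivalence property itself. The answer is no, even for Markov shifts. We use a return sequence with logarithmically periodic oscillations. Occupation times for renewal shifts of this kind are studied in \cite{KT}.

\begin{proposition}[\textbf{Locality cannot be omitted}]
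Let $a(t):=\sqrt t$. There is a Markov shift with a uniform set $Y$ such that $(Y,a)$ has the equivalence property, while $Y$ is not weakly uniform for any regularly varying function.
\end{proposition}

\begin{proof}
\textbf{(i)} The function $v(x):=x^{-1/2}\exp(\frac14\sin\log x)$ is decreasing and log-convex, with $v(1)=1$. By Kaluza's theorem \cite{Ka}, a positive decreasing log-convex sequence with $u_0=1$ is a renewal sequence. We take $u_l:=v(l+1)$. Since $u_l\to0$ and $\sum u_l=\infty$, the corresponding renewal chain is null recurrent. Let $T$ be its one-sided shift, and $Y$ the set of paths starting in the renewal state, with $\mu(Y)=1$. Then $\wh T^l1_Y=u_l$ on $Y$. So $Y$ is uniform, with
\[
a_T(n)=\int_0^nv(x)\,dx=\sqrt n\;p(\log n).
\]
Here $p$ is positive, continuous and $2\pi$-periodic, and it is not constant because $v$ is not a multiple of $x^{-1/2}$. Thus $a_T$ is not regularly varying. Proposition \ref{P_unif} and \eqref{Ynasy} give the second assertion.

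\textbf{(ii)} Let $(E_k)$ be a rare sequence and $n_k:=\mu(E_k)^{-2}$, so that $R_{E_k}^2=\ph_{E_k}/n_k$. Let $(\wt F_i,F_i)$, $i=1,2$, be two joint limit points of the laws of this variable under $\mu_{E_k}$ and $\mu_Y$. Refine the two subsequences so that $\log n_k\to y_i$ modulo $2\pi$. Then Corollary \ref{C_lin} applies to $a_T$, with $A_i(t)=\sqrt t\,p(y_i+\log t)$. It gives
\[
\mathcal LF_i(s)=s^{-1/2}\,q(y_i-\log s)\,\big(1-\mathcal L\wt F_i(s)\big),
\]
where $q(y):=\int_0^\infty e^{-x}\sqrt x\,p(y+\log x)\,dx$ is positive, continuous and periodic. We must show that $\wt F_1=\wt F_2$ iff $F_1=F_2$. Since $F_i\equiv0$ iff $\wt F_i\equiv1$, we may assume that neither $F_i$ vanishes identically.

Consider $Q(s):=q(y_1-\log s)/q(y_2-\log s)$. If $\wt F_1=\wt F_2$, then $Q(s)\to\sup F_1/\sup F_2$ as $s\to0$. If $F_1=F_2$, then $Q(s)\to(1-\wt F_2(0))/(1-\wt F_1(0))$ as $s\to\infty$. In either case $Q$ is constant, being periodic in $\log s$. Its numerator and denominator have the same maximum, so $Q=1$. Hence each of the two equalities implies the other.
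\end{proof}

\end{document}
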